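\documentclass[10pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,cite}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\vr}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\title{Existence of infinitely many nodal solutions to the critical Neumann problem in every smooth cone}
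\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N\geq3$, let $2^*:=\frac{2N}{N-2}$, and let $\Sigma_\omega$ be the cone spanned by a smooth domain $\omega$ of the unit sphere in $\R^N$. We prove that the problem
\begin{equation*}
\begin{cases}
-\Delta u=|u|^{2^*-2}u&\text{in }\Sigma_\omega,\\
\quad\frac{\partial u}{\partial\nu}=0&\text{on }\partial\Sigma_\omega,
\end{cases}
\end{equation*}
has infinitely many nonradial sign-changing solutions of finite energy. No symmetry, convexity or nondegeneracy is assumed.

We also show that the positive least energy solutions may be nonradial when the first nontrivial Neumann eigenvalue of $\omega$ is larger than $N-1$. This disproves a recent conjecture.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $N\geq 3$ and $2^*:=\frac{2N}{N-2}$, and let $\omega$ be a smooth domain in $\Sp^{N-1}$, that is, a connected open set with smooth nonempty boundary. We look for finite energy solutions to
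\begin{equation}\label{eq:1}
\begin{cases}
-\Delta u=|u|^{2^*-2}u&\text{in }\Sigma_\omega:=\{tx:x\in\omega,\ t>0\},\\
\quad\frac{\partial u}{\partial\nu}=0&\text{on }\partial\Sigma_\omega.
\end{cases}
\end{equation}

Up to sign and dilation, the standard bubble is the only nontrivial radial solution. By a theorem of Lions, Pacella and Tricarico \cite{lpt}, a convex cone has no positive solutions other than bubbles. Sign-changing solutions in $\R^N$ were found by Ding \cite{d} and by del Pino, Musso, Pacard and Pistoia \cite{dmpp}, and the even ones solve \eqref{eq:1} in a half-space. For other cones, Clapp and Pacella \cite[Theorem 2.8]{cp} obtained one sign-changing solution under two hypotheses: $\omega$ is invariant under $(x',x_N)\mapsto(-x',x_N)$, and $\Sigma_\omega$ has a point of convexity. We are not aware of any result on nodal solutions in a cone without symmetries.

Our main result removes both hypotheses and gives multiplicity. \emph{For every $N\geq3$ and every smooth domain $\omega$, problem \eqref{eq:1} has a sequence of nonradial sign-changing solutions whose energies tend to infinity}; see Theorem \ref{thm:main}. Unless $\Sigma_\omega$ is a half-space, we obtain one for each large integer $k$. It consists of a positive solution of \eqref{eq:1} and a cluster of $k$ bubbles. Unlike the solution in \cite{cp}, these solutions are not obtained by minimization.

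The model for the cluster is the crown solution of \cite{dmpp}, which is a large bubble surrounded by a ring of $k$ small bubbles of the opposite sign. Seen from one of the small bubbles, all of the others lie in a tiny ball. So we can replace that one bubble by the whole cone, carrying a positive solution. This destroys the symmetries of the crown, and every bubble has to be balanced separately. We do this with the Conley index. The ring is a saddle point of the interaction energy, the cluster is attracted by $\partial\Sigma_\omega$, and the positive solution ranges over a set with nontrivial index. In Section \ref{sec:index} we show that such a set exists in every cone other than a half-space, with arguments that go back to Coron \cite{co}, Escobar \cite{e}, and Adimurthi, Pacella and Yadava \cite{apy}. The ring is studied in Section \ref{sec:ring}. Its decomposition into Fourier modes follows an idea of Musso and Wei \cite{mw}, but we need estimates that are uniform in $k$. The crown has been used before as a building block, in the three-dimensional ball and with symmetries, by Sun, Wei and Yang \cite{swy}; see also \cite{wu} for nodal solutions of a Neumann problem in that ball.

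We then turn to positive solutions. Nonradial ones were found in \cite{cp} in cones of large volume having a point of convexity. Ciraolo, Pacella and Polvara \cite{cpp} found them when $\overline\omega$ lies in an open hemisphere and its first nontrivial Neumann eigenvalue satisfies $\lambda_1(\omega)<N-1$; see also \cite{ppp}. Antonini, Pacella, Polvara and Provenzano \cite[Section 1]{appp} conjectured that the symmetry result of \cite{lpt} extends to all cones with $\lambda_1(\omega)\geq N-1$. In Section \ref{sec:positive} we show that it does not.

\section{A set of positive solutions with nontrivial index}\label{sec:index}

Set $p:=2^*-1$, $\alpha:=\frac{N-2}2$ and $f(t):=|t|^{p-1}t$. Let $U(x):=(N(N-2))^{\alpha/2}(1+|x|^2)^{-\alpha}$ be the standard bubble, $S$ the best Sobolev constant in $\R^N$, and $c_\infty:=\frac1NS^{N/2}$. On $D^{1,2}(\Sigma_\omega):=\{u\in L^{2^*}:\nabla u\in L^2\}$, with $\|u\|^2:=\int|\nabla u|^2$, we consider
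$$J(u):=\frac12\|u\|^2-\frac1{2^*}\int|u|^{2^*},\qquad Q(u):=\frac{\|u\|^2}{(\int|u|^{2^*})^{2/2^*}},\qquad c_\omega:=\frac1N\inf Q^{N/2}.$$
It is known that $0<c_\omega\leq\frac12c_\infty$; see \cite{lpt,cp}.

We will mostly work on the sphere. Let $\Omega\subset\Sp^N$ correspond to $\Sigma_\omega$ under the stereographic projection which fixes the equator $\Sp^{N-1}=\{x_{N+1}=0\}$. We normalize the measure on $\Sp^N$ so that it corresponds to $U^{2^*}dx$. Division by $U$ identifies $D^{1,2}(\Sigma_\omega)$ with $H^1(\Omega)$, where $\|u\|^2=\int_\Omega(\kappa|\nabla u|^2+u^2)$ and $\kappa:=\frac4{N(N-2)}$. Problem \eqref{eq:1} becomes
$$Lu:=u-\kappa\Delta u=f(u)\quad\text{in }\Omega,\qquad\partial_\nu u=0\quad\text{on }\partial\Omega.$$
Note that $\partial\Omega$ is smooth except at the poles. The Green function of $L$ on $\Sp^N$ is $\Gamma(x,y)=\gamma|x-y|^{2-N}$ for some $\gamma>0$. Let $G$ be the Neumann Green function in $\Omega$. Integral operators are denoted like their kernels. The Sobolev inequality in $\Omega$ gives Gaussian upper bounds for the Neumann heat kernel \cite[Chapters 2 and 3]{da}. Hence $G$ is compact on $L^\infty(\Omega)$, and
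\begin{equation}\label{eq:green}
0\leq G\leq C\,\Gamma.
\end{equation}

A function is called \textbf{even} if it is even in $x_{N+1}$. In the cone, this means that it is invariant under the Kelvin transform. Let $\mathcal M$ be the identity component of the group of M\"obius maps of $\Sp^N$ which commute with the reflection in the equator. It contains $SO(N)$. It also contains, for $x\in\Sp^{N-1}$ and $\mu>0$, the map $g_{\mu,x}$ given by $y\mapsto\mu y$ in stereographic coordinates with origin at $x$. The group acts on functions by $g_*u:=|(g^{-1})'|^\alpha u\circ g^{-1}$. On right-hand sides it acts by the same formula with $p\alpha$ instead of $\alpha$. This action preserves $L$, $f$, $\Gamma$ and the pairing between functions and right-hand sides. The even bubbles are
$$V_{\mu,x}(y):=(g_{\mu,x})_*1(y)=\Big(\frac{4\mu}{4\mu^2+(1-\mu^2)|y-x|^2}\Big)^\alpha.$$

Let $E$ be the space of even functions in $H^1(\Omega)$. The infimum of $Q$ on $E$ is the same as on $H^1(\Omega)$. Indeed, one may dilate $u$ so that the equator bisects $\int|u|^{2^*}$, and then reflect the half with the smaller norm. We consider the functional
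$$I:E\to\R,\qquad I(u):=\frac12\|u\|^2-\frac1{2^*}\int_\Omega u_+^{2^*},$$
whose nontrivial critical points are positive solutions, and we write $I^a:=\{I\leq a\}$.

Let $(u_n)$ be a Palais--Smale sequence for $I$ at the level $c$, with weak limit $u$. By the concentration-compactness lemma \cite{l}, a subsequence satisfies
\begin{equation}\label{eq:cc}
(u_n)_+^{2^*}\rightharpoonup u^{2^*}+N\sum_im_i\delta_{y_i},\qquad c=I(u)+\sum_im_i,
\end{equation}
and it converges strongly if there are no atoms. Here $u=0$ or $I(u)\geq c_\omega$. Moreover, $m_i\geq c_\infty$ at interior points, $m_i\geq\frac12c_\infty$ at smooth boundary points, and $m_i\geq c_\omega$ at the poles. Atoms off the equator come in pairs. If $u=0$ and the only atom is a smooth boundary point, then $u_n$ is, up to $o(1)$ in norm, a finite sum of interior and boundary bubbles, of energies $c_\infty$ and $\frac12c_\infty$ respectively. This is Struwe's theorem \cite{s} for the Neumann problem \cite{pt}, combined with the classification of positive solutions \cite{cgs}.

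Let $H$ be the mean curvature of $\partial\Sigma_\omega$, with the sign that makes it nonnegative for convex cones.

\begin{lemma}\label{lem:curv}
Assume that $c_\omega=\frac12c_\infty$ and that $\omega$ is not a hemisphere. Then $H<0$ somewhere on $\partial\omega$. No sequence of positive even solutions of energy $c_\omega$ concentrates at a point of $\partial\omega$ where $H<0$.
\end{lemma}

\begin{proof}
We work in the cone, with $U_{\mu,\xi}:=\mu^{-\alpha}U(\frac{\cdot-\xi}\mu)$. Set $\theta(\mu):=\mu|\log\mu|$ if $N=3$ and $\theta(\mu):=\mu$ if $N\geq4$. There is $d_N>0$ such that
\begin{equation}\label{eq:am}
Q(U_{\mu,\xi})=2^{-2/N}S-(d_NH(\xi)+o(1))\,\theta(\mu)\qquad\text{as }\mu\to0,
\end{equation}
locally uniformly in $\xi\in\partial\Sigma_\omega\smallsetminus\{0\}$; see \cite{am,wa,apy}. Hence $H\leq0$.

Suppose that $H\equiv0$. Since any two great hyperspheres of $\Sp^{N-1}$ meet and $\omega$ is not a hemisphere, the second fundamental form is nonzero at some $\xi\in\partial\omega$. The radial principal curvature vanishes, so $N\geq4$. In coordinates centered at $\xi$, the cone is locally $\{x_N>\varphi_2(x')+\varphi_3(x')+O(|x'|^4)\}$, where $\varphi_i$ is homogeneous of degree $i$ and $\varphi_2\neq0$ is harmonic. We compute in the dilated cone $\mu^{-1}(\Sigma_\omega-\xi)$. The energy density of $U$ is radial, and $\varphi_2,\varphi_3$ have zero mean on spheres. Therefore
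$$J(U)=\tfrac12c_\infty+O(\mu^{N-2}+\mu^3|\log\mu|).$$
Let $\phi:=\varphi_2(x')\chi(|x|)$ with $\chi\in C_c^\infty(0,\infty)$, and $w:=U+\mu\phi$. On bounded parts of the boundary $\partial_\nu U=\mu\varphi_2U'/|x|+O(\mu^2)$. So $J'(w)w=o(\mu)$, because $\varphi_2$ has zero mean, and
$$\max_{t>0}J(tw)=J(U)+\mu^2\Big[\int_{\partial\R^N_+}\frac{U'}{|x|}\varphi_2\phi+\frac12\int_{\R^N_+}(|\nabla\phi|^2-pU^{p-1}\phi^2)\Big]+o(\mu^2).$$
The bracket is negative for a small $\chi\geq0$, $\chi\neq0$. If $N=4$, it tends to $-\infty$ as $K\to\infty$ when $\chi$ is $\eps|x|^{-3}$ cut off outside $1<|x|<K$, with $\eps>0$ small and fixed. In all cases $c_\omega<\frac12c_\infty$, which is a contradiction.

Suppose now that solutions $u_n$ as in the statement concentrate at $\xi$, with $H(\xi)<0$. Then $u_n=t_n(U_n+w_n)$, where $U_n=U_{\mu_n,\xi_n}$, $\xi_n\in\partial\Sigma_\omega$, $\xi_n\to\xi$, $\mu_n\to0$ and $\|w_n\|\to0$. Choosing the closest multiple of a boundary bubble, we may assume that $w_n$ is orthogonal to $U_n$ and to its derivatives in these parameters. The nondegeneracy of the bubble \cite{be} gives $Q''(U_n)[w_n,w_n]\geq c\|w_n\|^2$. Thus $Q(u_n)\geq Q(U_n)-C\|Q'(U_n)\|^2$. On the boundary,
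$$|\partial_\nu U_n|\leq C\mu_n^\alpha\min\{1,|x-\xi_n|^2\}(\mu_n+|x-\xi_n|)^{-N}.$$
By the trace inequality, $\|Q'(U_n)\|^2\leq C\|\partial_\nu U_n\|^2_{L^{2(N-1)/N}(\partial\Sigma_\omega)}$. This is $O(\mu_n)$ if $N=3$ and $O(\mu_n^{3/2})$ if $N\geq4$. Now \eqref{eq:am} gives $Q(u_n)>2^{-2/N}S$, a contradiction.
\end{proof}

Homology is taken with $\mathbb Z_2$ coefficients. Set $\mathcal I:=(0,\min\{2c_\omega,\frac12c_\infty\})$ if $c_\omega<\frac12c_\infty$, and $\mathcal I:=(\frac12c_\infty,c_\infty)$ otherwise.

\begin{lemma}\label{lem:top}
The functional $I$ satisfies the Palais--Smale condition at every level in $\mathcal I$. If $\omega$ is not a hemisphere, then every dense subset of $\mathcal I$ contains numbers $a<b$ such that $\Ho_*(I^b,I^a)\neq0$.
\end{lemma}

\begin{proof}
If $c_\omega<\frac12c_\infty$, there is no room for atoms in \eqref{eq:cc}. For $a<c_\omega<b$, the mountain pass geometry gives $\Ho_1(I^b,I^a)\neq0$.

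Let $c_\omega=\frac12c_\infty$. Below the level $c_\infty$, compactness can only fail with $u=0$ and a single atom, which lies on $\partial\omega$. Then $c\in\frac12c_\infty\mathbb N$, so $c\notin\mathcal I$.

Set $\lambda(u):=\int u_+^{2^*}$ and $\beta(u):=\lambda(u)^{-1}\int xu_+^{2^*}\in\R^N$. Let $\pi$ be the nearest point projection onto $\partial\omega$. Fix a closed $(N-2)$-disc $D\subset\partial\omega$ on which $H<0$. By Lemma \ref{lem:curv}, for some small $\eps>0$, the set
$$T:=\{y\in\R^N:\dist(y,\partial\omega)\leq\eps,\ \pi(y)\in D\}$$
contains $\beta(v)$ for no positive even solution $v$ of energy $c_\omega$. If $I(u_n)\leq c_\omega+o(1)$ and $\lambda(u_n)\to Nc_\omega$, then $(u_n)$ is minimizing for $Q$. By Ekeland's principle and \eqref{eq:cc}, a subsequence converges to such a solution or concentrates at a point of $\partial\omega$. So we may fix $a\in\mathcal I$ close to $c_\omega$, and a short closed interval $P$ centered at $Nc_\omega$, such that
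$$u\in I^a,\quad\lambda(u)\in P,\quad\beta(u)\in T\qquad\Longrightarrow\qquad\dist(\beta(u),\partial\omega)<\eps.$$
Send these functions to $(\pi\beta(u),\lambda(u))$ and all the others to the base point. This defines a continuous map
$$\Pi:I^a\to(D\times P)/\partial(D\times P)\cong\Sp^{N-1}.$$
Consider $h_\mu(x,t):=tV_{\mu,x}$ for $(x,t)\in\overline\omega\times[0,t_0]$, with $t_0$ large. For small $\mu$, it maps the boundary of this manifold into $I^a$. Moreover, $(\pi\beta,\lambda)\circ h_\mu\to(x,t^{2^*}Nc_\omega)$ uniformly on $\partial\omega\times[0,t_0]$. So $\Pi\circ h_\mu$ has degree one on the boundary.

We claim that $\max_{x\in\overline\omega}Q(V_{\mu,x})<S$ for small $\mu$. Let $\mu\to0$ and $\tau:=\dist(x,\partial\omega)/\mu$. If $\tau$ stays bounded, then $Q$ tends along a subsequence to the quotient of $U$ in a half-space $\mathbb H$ with $0\in\overline{\mathbb H}$. As $\partial_\nu U\leq0$ on $\partial\mathbb H$, this is at most $(\int_{\mathbb H}U^{2^*})^{2/N}<S$. If $\tau\to\infty$, then removing $\Sp^N\smallsetminus\Omega$ lowers $\|V_{\mu,x}\|^2$ by at least $c\tau^{2-N}$, and it lowers $\int V_{\mu,x}^{2^*}$ by at most $C\tau^{-N}$. This proves the claim.

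Thus, for a fixed small $\mu$, the image of $h_\mu$ lies in $I^b$ for all $b$ close to $c_\infty$. The map $\Ho_{N-1}(I^a)\to\Ho_{N-1}(I^b)$ is not injective, and so $\Ho_N(I^b,I^a)\neq0$.
\end{proof}

We will use the homology Conley index \cite{c,sa}. A compact set is \textbf{isolating} for a flow if every entire orbit contained in it lies in its interior. Its index is $\Ho_*(N_1,N_0)$ for any regular index pair $(N_1,N_0)$. The index vanishes if the set contains no entire orbit, it is constant along homotopies of vector fields for which the set remains isolating, and the index of a product is the tensor product of the indices.

\begin{proposition}\label{prop:index}
Assume that $\omega$ is not a hemisphere. There exist linearly independent even functions $\vartheta_1,\dots,\vartheta_{n_0}\in C_c^\infty(\Omega\smallsetminus\Sp^{N-1})$, an open set $O\subset\R^{n_0}$ and a smooth map $O\to E\cap L^\infty$, $s\mapsto v_s$, with $\inf v_s>0$, such that the following statements hold for $F(s):=J(v_s)$.
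\begin{itemize}
\item[$(i)$] $\int\vartheta_iv_s=s_i$ and $v_s=G(v_s^p+\sum_i\partial_iF(s)\vartheta_i)$.
\item[$(ii)$] If $\phi\in L^\infty$ is even, $\phi=G(pv_s^{p-1}\phi+\sum_ic_i\vartheta_i)$ and $\int\vartheta_i\phi=0$ for all $i$, then $\phi=0$ and all $c_i=0$.
\item[$(iii)$] Some compact set $\cN\subset O$ is isolating for the flow of $-\nabla F$ and has nonzero index.
\end{itemize}
\end{proposition}

\begin{proof}
Let $c\in\mathcal I$ be a critical value, and let $K$ be the compact set of critical points at that level. Each $v\in K$ is bounded, by the Brezis--Kato argument and Moser iteration. Also $\inf v>0$. On $\overline\omega$ this follows from the Hopf lemma. In each half of $\Omega$ it follows by comparison with a multiple of $\Gamma(\cdot,y)$, where $y$ is the opposite pole.

Choose $r>0$ such that $\|I''(u)-I''(v)\|\leq\frac14$ if $v\in K$ and $\|u-v\|\leq3r$. The functions $G\vartheta$, with $\vartheta\in C_c^\infty(\Omega\smallsetminus\Sp^{N-1})$ even, are dense in $E$. The form $\int v^{p-1}\phi^2$ is compact. Hence there is a subspace $E_0\cong\R^{n_0}$, with an orthonormal basis $(G\vartheta_i)$, such that $\dist(v,E_0)<\frac r4$ and $I''(v)\geq\frac34$ on $E_0^\perp$ for all $v\in K$. Let $K'$ be the projection of $K$ onto $E_0$, let $O$ be a small neighborhood of $K'$, and set
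$$\mathcal U:=\{s+y:s\in O,\ y\in E_0^\perp,\ \|y\|<r\}.$$
On each fiber of $\mathcal U$ we have $I''\geq\frac12$, and $I$ has a unique minimizer $v_s$, with $\|v_s-s\|<\frac r2$. This gives $(ii)$. The implicit function theorem in $L^\infty$, applied at the points of $K$, shows that $v_s$ is smooth in $s$ and that $\inf v_s>0$ if $O$ is small. Thus $(i)$ holds. Shrinking $O$, we may also assume that $I\geq c+r^2/32$ when $\|y\|=r$.

All critical points at levels near $c$ lie in $\mathcal U$, so they are critical points of $F$. By Sard's theorem, the regular values of $I$ are dense in $\mathcal I$. Use Lemma \ref{lem:top} and the exact sequence of a triple repeatedly. We find a critical value $c\in\mathcal I$ and arbitrarily short intervals $[a,b]\ni c$, with regular endpoints, such that $\Ho_*(I^b,I^a)\neq0$. We fix this $c$.

Let $\chi\in C_c^\infty(O,[0,1])$ be equal to $1$ near $K'$. Regard it as a smooth function on $\{I<c+r^2/32\}$ which is constant on the fibers of $\mathcal U$ and vanishes outside $\mathcal U$. At levels near $c$, $\|I'\|$ is bounded below on $\{\chi<1\}$. So, if $b-a$ is small, the negative gradient flow of $I$ strictly decreases $I+(b-a)\chi$ on $\{a\leq I\leq b\}$. It retracts $B:=\{I+(b-a)\chi\leq b\}$ onto $I^a$. Let $O'\subset O$ be a compact neighborhood of $\operatorname{supp}\chi$, and set
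$$N_1:=\{s\in O':F\leq b\},\qquad N_0:=\{s\in O':F+(b-a)\chi\leq b\}.$$
By excision and the convexity on the fibers, $\Ho_*(N_1,N_0)=\Ho_*(I^b,B)\neq0$. The flow of $-\nabla F$ crosses the level sets defining $N_1$ and $N_0$ transversally, and $N_1\cap\partial O'\subset N_0$. So $\cN:=\overline{N_1\smallsetminus N_0}$ is isolating and $(N_1,N_0)$ is a regular index pair.
\end{proof}

\section{A ring of bubbles}\label{sec:ring}

In this section and the next one, $\omega$ is not a hemisphere and $k$ is a large integer. Set $\Lambda:=\log k$, and for $1\leq n<k$ set
$$t_n:=\frac{\pi n}k,\qquad\ell_n:=2\sin t_n,\qquad\pi_n:=\ell_n^{2-N}\Big/\sum_{l=1}^{k-1}\ell_l^{2-N}.$$
We define $q,\vr,\eta,d,\delta$ by
\begin{equation}\label{eq:scales}
q\sum_{n=1}^{k-1}\ell_n^{2-N}=1-\frac{\psi_0}\Lambda,\qquad\vr:=\frac{q^{1/(N-2)}}{10},\qquad\eta:=\vr^{1/(N+4)},\qquad d:=\frac\vr\eta,\qquad\delta:=\frac{\delta_0}\Lambda.
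\end{equation}
The constant $\psi_0=\psi_0(N)$ will be fixed in Lemma \ref{lem:psi}, and $\delta_0\in(0,1)$ in Proposition \ref{prop:der}. Note that $\vr\asymp1/k$ if $N\geq4$ and $\vr\asymp1/(k\Lambda)$ if $N=3$. The constants $C,c>0$ do not depend on $k$ or $\delta_0$. Limits are taken as $k\to\infty$, uniformly in all other parameters.

A ring is described by $z=(\sigma,\tau,\beta):\mathbb Z_k\to\R\times\R\times\R^{N-2}$. Its charges and centers are
$$q_j:=q(1+\sigma_j),\qquad x_j:=\big(r_je^{i(2\pi j/k+\tau_j)},\beta_j\big)\in\Sp^{N-1},\qquad r_j:=(1-|\beta_j|^2)^{1/2}.$$
For sequences on $\mathbb Z_k$ we write $\langle y,y'\rangle:=\frac1k\sum_jy_jy'_j$ and $(\partial_ny)_j:=(y_{j+n}-y_j)/\ell_n$. The Fourier coefficients are $\wh y_m:=\frac1k\sum_jy_je^{-2\pi imj/k}$, with $-\frac k2<m\leq\frac k2$. The symbol of $\partial_n$ is $ie^{imt_n}\sin(mt_n)/\sin t_n$, and its modulus is at most $|m|$. Set $\bar m:=\max\{1,|m|\}$, and let $M$ be the Fourier multiplier with symbol $M_m:=\min\{k,\bar m^2\}$. Define
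\begin{gather*}
\|z\|_0^2=(z,z)_0:=\sum_m\big(|\wh\sigma_m|^2+\bar m^2|\wh\tau_m|^2+\bar m^2|\wh\beta_m|^2\big),\qquad\|z\|_\pm^2:=(M^{\pm1}z,z)_0,\\
[z]^2:=\sum_m\big(\bar m^{-2}|\wh{(\sigma+\partial_1^*\tau)}_m|^2+|\wh\beta_m|^2\big).
\end{gather*}
Then $\|z\|_0\leq\sqrt k\|z\|_-$. Since $\sum M_m^{-1}\leq C$ and $\sqrt{M_m}$ is subadditive, the norm $|y|_+:=(\sum M_m|\wh y_m|^2)^{1/2}$ satisfies
\begin{equation}\label{eq:algebra}
\max_j|y_j|\leq C|y|_+,\qquad|yy'|_+\leq C|y|_+|y'|_+.
\end{equation}
The subspace $Z:=\{z:\wh\tau_0=0,\ \wh\beta_{\pm1}=0\}$ is transversal, near $0$, to the rotations of the ring. The interaction energy of the ring is
$$\cE(z):=\frac1k\sum_j\Big[1+\sigma_j-\frac12\sum_{n=1}^{k-1}\pi_n(1+\sigma_j)(1+\sigma_{j+n})\Big(\frac{|x_{j+n}-x_j|}{\ell_n}\Big)^{2-N}\Big].$$
Let $A$ be its Hessian at $0$ with respect to $(\cdot,\cdot)_0$.

\begin{lemma}\label{lem:hess}
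The operator $A$ commutes with $M$ and is an isomorphism of $Z$. If $\|z\|_+\leq2\delta$ and $y\in Z$, then
$$|\cE'(z)y-(Az,y)_0|\leq C\delta^2\|y\|_-,\qquad\|A^{-1}My\|_-\leq C\Lambda\|y\|_+,\qquad[A^{-1}My]\leq C\|y\|_+.$$
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:dist}
\frac{|x_{j+n}-x_j|^2}{\ell_n^2}=|\partial_n\beta_j|^2+(\partial_nr_j)^2+r_jr_{j+n}\Big(\cos\frac{\ell_n\partial_n\tau_j}2+\frac{2\cos t_n}{\ell_n}\sin\frac{\ell_n\partial_n\tau_j}2\Big)^2,
\end{equation}
and $\partial_nr_j=-(\beta_j+\beta_{j+n})\cdot\partial_n\beta_j/(r_j+r_{j+n})$. So the coefficient of $\pi_n$ in $\cE$ is an analytic function of $(\sigma_j,\sigma_{j+n},\beta_j,\beta_{j+n},\partial_n\tau_j,\partial_n\beta_j)$, uniformly bounded on a fixed polydisc. As $\cE'(0)=0$, the first estimate follows from \eqref{eq:algebra}.

Expanding \eqref{eq:dist} to second order, we get
$$(Az,z)_0=\sum_m\Big[-a_m|\wh\sigma_m|^2+4\alpha b_m\operatorname{Re}(i\wh\tau_m\overline{\wh\sigma_m})-2\alpha c_m|\wh\tau_m|^2+\alpha(P_m-1)|\wh\beta_m|^2\Big],$$
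where
\begin{gather*}
a_m:=\sum_n\pi_n\cos2mt_n,\qquad b_m:=\frac12\sum_n\pi_n\cot t_n\sin2mt_n,\qquad P_m:=\sum_n\pi_n\frac{\sin^2mt_n}{\sin^2t_n},\\
c_m:=\frac12\sum_n\pi_n(1+2\alpha\cos^2t_n)\frac{\sin^2mt_n}{\sin^2t_n}=\frac{N-1}2P_m-\frac{N-2}4(1-a_m).
\end{gather*}
In particular, $A$ commutes with $M$ and preserves $Z$. The block $m=0$ is uniformly invertible on $Z$, since $a_0=1$ and $P_0=0$. Fix $1\leq m\leq k/2$, drop the subscript, and set $\lambda:=P/m^2$. The terms with $n\leq k/(2m)$ show that
\begin{equation}\label{eq:lambda}
\lambda\geq c/\Lambda,\qquad\text{and}\qquad\lambda\geq c\quad\text{if }N\geq4\text{ or }m\leq k^{3/4}.
\end{equation}
For fixed $m$ we have $P\to m^2$. Together with \eqref{eq:lambda}, this gives $P-1\geq cP$ for all $m\geq2$. So the eigenvalue of $A$ on $\wh\beta_m$ is at least $c\lambda$.

Next we show that $\Delta_l:=a_l-a_{l+1}\geq0$ for $0\leq l\leq\frac{k-1}2$. It is a positive multiple of $D^N_l:=\sum_n\sin((2l+1)t_n)\sin^{3-N}t_n$. One computes
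$$D_l^3=\cot\frac{(2l+1)\pi}{2k},\qquad D_l^4=k-2l-1,\qquad D^{N+2}_{l+1}-2D_l^{N+2}+D_{l-1}^{N+2}=-4D_l^N.$$
Moreover, $D^N_{-1-l}=D^N_{k-1-l}=-D^N_l$. The claim follows by induction on $N$ and the discrete maximum principle.

Set $S_1:=\sum_{l<m}(l+\frac12)\Delta_l$ and $S_2:=\sum_{l<m}l(l+1)\Delta_l$. The formulas for the Dirichlet and Fej\'er kernels give $b=ma+S_1$ and $P=m^2a+2mS_1-S_2$. Therefore
$$\mathcal D:=(N-2)b^2-a\,c_m=\frac{N-3}2b^2+\frac{N-1}2(S_1^2+aS_2)+\frac{N-2}4a(1-a).$$
If $a<0$, then $P\leq2mS_1=2m(b+m|a|)$. As $c_m\geq P/2$, we get $\mathcal D\geq m^2\lambda^2/16$. If $a\geq0$ and $N\geq4$, then $P\leq2mb$ and $\mathcal D\geq b^2/2\geq m^2\lambda^2/8$. If $N=3$, then $\Delta_l\leq C/((l+1)\Lambda)$, and the reverse inequality holds for $l\leq k/4$. So $S_1\asymp m/\Lambda$ and $S_2+1-a\asymp m^2/\Lambda$, and
\begin{equation}\label{eq:ab}
a=\lambda+O(1/\Lambda),\qquad b/m=\lambda+O(1/\Lambda).
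\end{equation}
For $a\geq0$ this yields $\mathcal D\geq cm^2(\Lambda^{-2}+a\Lambda^{-1})\geq cm^2\lambda/\Lambda$.

In the variables $(\wh\sigma_m,im\wh\tau_m)$, the block of $A$ has entries $O(\lambda)$ and determinant $-(N-2)\mathcal D/m^2$. Hence its inverse is $O(1)$ if $N\geq4$ and $O(\Lambda)$ if $N=3$. This proves the second estimate.

Finally, let $z=A^{-1}My$, and let $|y_m|$ be the $\|\cdot\|_0$-norm of the $m$-th mode of $y$. For $m\leq k^{3/4}$ we have
$$|\wh\sigma_m-im\wh\tau_m|+m|\wh\beta_m|\leq CM_m|y_m|.$$
If $N=3$, this follows from the first row of the block, \eqref{eq:lambda} and \eqref{eq:ab}. The symbol of $\partial_1^*$ is $-im(1+O(m/k))$, and $M_m\leq m^2$. So these modes contribute at most $C\|y\|_+^2$ to $[z]^2$. The remaining ones contribute at most $C\Lambda^2k^{-1/2}\|y\|_+^2$.
\end{proof}

Now we attach the cone to the ring. Let $\mathrm e_1:=(1,0,\dots,0)$. For $R\in SO(N)$ set $\xi:=-R\mathrm e_1$, and let
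$$X:=\{R\in SO(N):\xi\in\omega,\ \dist(\xi,\partial\omega)\geq d\}.$$
This is a compact manifold with boundary. For $x$ near $\mathrm e_1$, choose $R_x\in SO(N)$ depending smoothly on $x$, with $R_x\mathrm e_1=x$. Given $s\in\cN$, $R\in X$ and $\|z\|_+\leq2\delta$, define $\mu_j$, $V_j$ and $g$ by
$$(4\mu_0)^\alpha v_s(\xi)=q_0,\qquad(4\mu_j)^\alpha=q_j\ \ (j\neq0),\qquad V_j:=V_{\mu_j,x_j},\qquad g:=g_{\mu_0,x_0}R_{x_0}R^{-1}.$$
Let $\wt\Omega:=g(\Omega)$ and $\wt v:=g_*v_s=V_0\cdot(v_s\circ g^{-1})$. The approximate solution is
$$W:=\wt v+\sum_{j\neq0}V_j-1\qquad\text{in }\wt\Omega.$$
We write $u^\sharp:=(g^{-1})_*u$ for the pull-back to $\Omega$, and similarly for right-hand sides. Set
$$D_j:=B_\vr(x_j),\qquad D_*:=\Sp^N\smallsetminus\bigcup_jD_j,\qquad D':=g^{-1}(\Sp^N\smallsetminus D_0),\qquad\cV:=1+\sum_jV_j^{p-1}1_{D_j}.$$

We collect some elementary estimates. By \eqref{eq:dist}, $|x_{j+n}-x_j|=\ell_n(1+O(\delta))$, so the balls $B_{4\vr}(x_j)$ are disjoint. We have $\mu_j\asymp\vr^2$, $q\asymp\vr^{N-2}$, and
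\begin{equation}\label{eq:V}
V_j(x)\asymp\frac q{(\vr^2+|x-x_j|)^{N-2}},\qquad\vr^2+|g^{-1}x-\xi|\asymp\frac{\vr^2}{\vr^2+|x-x_0|}.
\end{equation}
Hence $D'$ is a ball centered at $\xi$ of radius comparable to $\vr$, and the complement of $\wt\Omega$ lies in $B_{C\vr\eta}(x_0)\subset D_0$. By \eqref{eq:scales}, $\sum_{i\neq j}V_i\leq C$ at the points whose nearest center is $x_j$. Also,
\begin{equation}\label{eq:int}
\int_{D_j}V_j^{p-1}\leq Cq\vr,\qquad\int_{D_j}V_j^p|x-x_j|+\int_{\Sp^N\smallsetminus D_j}V_j^p\leq Cq\vr^2.
\end{equation}
Set $\Phi_0:=W-\wt v$ and $\Phi_j:=W-V_j$ for $j\neq0$. These functions are bounded on $D_j$. By the choice of $q$, and because $\delta\to0$,
\begin{equation}\label{eq:balance}
\Phi_j=-1+\sum_{i\neq j}q_i|x_i-x_j|^{2-N}+o(1)=o(1)\qquad\text{on }B_{K\vr^2}(x_j),\text{ for each fixed }K.
\end{equation}

Let $G^\circ:=G-\Gamma$. From \eqref{eq:green}, the maximum principle and interior estimates we get
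\begin{equation}\label{eq:reg}
|G^\circ(x,y)|+d\,|\nabla_yG^\circ(x,y)|\leq C(d+|x-\xi|)^{2-N}\qquad\text{for }x\in\Omega,\ y\in B_{d/8}(\xi).
\end{equation}
The Green function transported to $\wt\Omega$ is $\wt G(x,y):=V_0(x)V_0(y)G(g^{-1}x,g^{-1}y)$. It satisfies $\wt G\leq C\Gamma$, and $\wt G/\Gamma\to1$ uniformly for $x,y\notin D_0$. By \eqref{eq:V} and \eqref{eq:int}, $\Gamma\cV\leq C$. More precisely, the balls $D_i$ other than the one nearest to $x$ contribute $O(\vr)$ to $\Gamma\cV(x)$, and the part of the nearest one outside $B_{K\vr^2}(x_j)$ contributes $O(K^{-2})$. This gives the following criterion.
\begin{itemize}
\item[$(*)$] Assume that $|h|\leq C\cV$, that $h\to0$ in measure on $D_*$, and that $\max_j\vr^{4-2N}\int_{B_{K\vr^2}(x_j)}|h|\to0$ for every $K$. Then $\wt Gh\to0$ uniformly.
\end{itemize}

Fix a smooth even function $\zeta\geq0$ which vanishes near $0$, but not on all of $[-1,1]$. Define spaces of right-hand sides by
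$$\cT_*:=\{\zeta(x_{N+1})\,a\cdot x:a\in\R^N\},\qquad\cT_j:=(g_{\mu_j,x_j})_*\cT_*\ \ (j\neq0),\qquad\cT_0:=g_*\operatorname{span}\{\vartheta_i\},$$
and let $\cT$ be their sum. The elements of $\cT_*$ are supported in $D_*$, and those of $\cT_j$ in $B_{C\vr^2}(x_j)$. Since $\cT_*$ is $SO(N)$-invariant, we have $\cT_j=g'_*\cT_*$ for $j\neq0$ and every $g'\in\mathcal M$ with $g'_*1=V_j$. The kernel of $L-p$ on $\Sp^N$ consists of the linear functions. Therefore,
\begin{equation}\label{eq:nondeg}
\phi\text{ even},\quad(L-p)\phi=\Theta\in\cT_*,\quad\phi\perp\cT_*\qquad\Longrightarrow\qquad\phi=0,\quad\Theta=0.
\end{equation}

\begin{lemma}\label{lem:linear}
For large $k$, every even $\phi\in L^\infty(\wt\Omega)$ and every $\Theta\in\cT$ satisfy
$$\|\phi\|_\infty+\|\Theta/\cV\|_\infty\leq C\big\|\phi-\wt G(f'(W)\phi+\Theta)\big\|_\infty+C\max_{i\in\mathbb Z_k\cup\{*\}}\sup_{\theta\in\cT_i\smallsetminus\{0\}}\frac{|\int\theta\phi|}{\int|\theta|}.$$
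\end{lemma}

\begin{proof}
Otherwise, along a sequence $k\to\infty$, the left-hand side equals $1$ and the two terms on the right tend to $0$. Set $h:=f'(W)\phi+\Theta$, so that $|h|\leq C\cV$. We pass to subsequences freely.

The integral of $|h|$ over $\bigcup D_j$ is $O(kq\vr)\to0$. On $D_*$, $W$ is bounded and tends to $-1$ in measure. So the weak$^*$ limits of $\phi$ and of the component $\Theta_*$ satisfy the assumptions of \eqref{eq:nondeg}, and they vanish. The equation then gives $\phi\to0$ in measure. Hence $h\to0$ in measure on $D_*$, and $\wt G(h1_{D_*})\to0$ uniformly.

Take any sequence $j=j_k$. On $D_j$ we have $\phi=\wt G(h1_{D_j})+o(1)$. Pull this identity back by $g_j$, where $g_0:=g$ and $g_j:=g_{\mu_j,x_j}$ for $j\neq0$, and divide it by $q$. By \eqref{eq:V}, the function $\phi':=(\phi/(qV_j))\circ g_j$ is bounded by $C|x-g_j^{-1}(-x_j)|^{2-N}$. The function $(W/V_j)\circ g_j$ is bounded on $g_j^{-1}(D_j)$. It tends almost everywhere to $1$ if $j\neq0$, and to some $v_s$ if $j=0$. So the weak $L^1$ limit of $\phi'$ solves the homogeneous problem in \eqref{eq:nondeg} or in Proposition \ref{prop:index}$(ii)$. It is bounded, by iteration of \eqref{eq:green}, and therefore it vanishes. It follows that $\Theta_j/\cV\to0$. From the equation we also get $\phi'\to0$ pointwise away from one point.

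Thus $h$ satisfies the assumptions of $(*)$. Then $\|\phi\|_\infty+\|\Theta/\cV\|_\infty\to0$, a contradiction.
\end{proof}

Set $\Theta^s:=g_*\sum_i\partial_iF(s)\vartheta_i$, so that $\wt v=\wt G(\wt v^p+\Theta^s)$.

\begin{proposition}\label{prop:red}
For large $k$ there are an even function $u$ and $\Theta=\Theta_*+\sum_j\Theta_j\in\cT$ such that
\begin{equation}\label{eq:red}
u=\wt G(f(u)+\Theta),\qquad u-\wt v\perp\cT_0,\qquad u\perp\cT_i\quad\text{for }i\neq0,
\end{equation}
and $\|u-W\|_\infty+\|(\Theta-\Theta^s)/\cV\|_\infty\to0$. This solution is locally unique, and $u^\sharp$ is a $C^1$ function of $(s,R,z)$ on a neighborhood of the set of parameters.
\end{proposition}

\begin{proof}
The linear problem in Lemma \ref{lem:linear} is Fredholm of index zero, so it is uniformly invertible. For $|\phi|\leq1$ we have $|f'(W+\phi)-f'(W)|\leq C\cV|\phi|^{\min\{1,p-1\}}$. By the contraction principle and the implicit function theorem, it suffices to show that the errors of $(W,\Theta^s)$ in \eqref{eq:red} tend to zero.

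For the constraints, this follows from \eqref{eq:balance}, because $1\perp\cT_*$ and $V_j\perp\cT_j$ for $j\neq0$. For the equation, we write
$$W-\wt G(f(W)+\Theta^s)=\big[\Phi_0-\wt G(L\Phi_0)\big]-\wt G\Big[f(W)-\wt v^p-\sum_{j\neq0}V_j^p+1\Big].$$
The second bracket is $O(V_j^{p-1}|\Phi_j|+1)$ on $D_j$. So the second term tends to zero by \eqref{eq:balance} and $(*)$. As $L\Phi_0$ is bounded on $D_0$, the first term equals $-(\wt G-\Gamma)(1_{\Sp^N\smallsetminus D_0}L\Phi_0)+O(\vr^2)$. We freeze the second variable of $G^\circ$ at $\xi$ and use \eqref{eq:V} and \eqref{eq:reg}. This bounds the first term by
$$\frac Cq\Big(\Big|\int_{\Sp^N}V_0L\Phi_0\Big|+\eta\int_{\Sp^N}V_0|L\Phi_0|\Big)+O(\vr^2).$$
Here $\int V_0|L\Phi_0|\leq\int V_0^p(1+\sum_{j\neq0}V_j)\leq Cq$, and $\int V_0L\Phi_0=\int V_0^p\Phi_0=o(q)$ by \eqref{eq:balance}.
\end{proof}

We define the reduced energy by $\cJ(s,R,z):=J(u^\sharp)$. For a vector field $Y$ in the Lie algebra of $\mathcal M$, set $D_Yu:=Yu+\frac\alpha N(\dv Y)u$. Consider a variation of the parameters in which $g$ moves with velocity field $Y_0=\dot gg^{-1}$, and $V_j$ is transported by $Y_j$ for $j\neq0$. Write $\Theta_0^\sharp=\sum c_i\vartheta_i$. Then $J'(u^\sharp)=\Theta^\sharp$, and differentiating the constraints in \eqref{eq:red} we obtain
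\begin{equation}\label{eq:var}
\dot\cJ=\sum_ic_i\dot s_i-\sum_{j\neq0}\int\Theta_jD_{Y_j}u+\int(\Theta-\Theta_0)D_{Y_0}u.
\end{equation}

\begin{lemma}\label{lem:crit}
If $(s,R,z)$ is a critical point of the restriction of $\cJ$ to $z\in Z$, then $\Theta=0$.
\end{lemma}

\begin{proof}
When $z$ is not restricted, the map $(s,R,z)\mapsto(s,g,(V_j)_{j\neq0})$ is a local diffeomorphism. The function $\cJ$ does not change if $g$ and all the $V_j$ are rotated by the same element of $SO(N)$. As $Z$ is transversal to these rotations, \eqref{eq:var} vanishes for every variation.

Varying $V_j$ alone gives $\int\Theta_jD_Yu=0$ for all $Y$. After pulling back by $g_{\mu_j,x_j}$, we have $u=1+o(1)$ on the support of $\cT_*$. Moreover, $\dv Y$ ranges over all functions $a\cdot x$ with $a\in\R^N$. Integrating by parts, we conclude that $\Theta_j=0$ for $j\neq0$. Varying $g$ gives $\Theta_*=0$ in the same way. Varying $s$ then gives $\Theta_0=0$.
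\end{proof}

\section{Infinitely many sign-changing solutions}\label{sec:nodal}

To estimate the derivatives of $\cJ$, we split $u$ into potentials. For $j\neq0$ and for $j=*$, set $h_j:=1_{D_j}Lu$ and $u_j:=\Gamma h_j$. Define
$$h:=h_*+\sum_{j\neq0}h_j,\qquad u_0:=u-\Gamma h,\qquad\psi:=1+u_*.$$
The function $h_*$ is bounded, so $\psi$ is bounded in $C^{1,1/2}$. Let $\eps_0:=\eta$, and $\eps_j:=\vr$ for $j\neq0$.

\begin{lemma}\label{lem:pot}
\begin{itemize}
\item[$(i)$] For $j\neq0$, the difference $|\int h_j\varphi-\gamma^{-1}q_j\varphi(x_j)|$ is bounded by $Cq\vr\sup_{D_j}(|\varphi|+\vr|\nabla\varphi|)$, and also by $Cq\vr\|\varphi\|_{C^{1/2}}$.
\item[$(ii)$] $\int|h^\sharp|\leq Cq$, and $u^\sharp=Gh^\sharp+\bar v$, where $|\bar v-v_s|\leq C\vr$ and $|\nabla\bar v|\leq C$ near $\overline\omega$.
\item[$(iii)$] For every $j\in\mathbb Z_k$, $l\leq2$ and $|x-x_j|\geq2\vr$,
$$\big|\nabla^l\big(u_j-q_j|x-x_j|^{2-N}\big)\big|\leq C\eps_jq|x-x_j|^{2-N-l}.$$
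If $j=0$ and $l\leq1$, this holds for $|x-x_0|\geq\vr$.
\end{itemize}
\end{lemma}

\begin{proof}
On $D_j$ we have $h_j=V_j^p+O(V_j^{p-1})$. Since $\Gamma1=1$, we also have $\int V_j^p=\int V_j=\gamma^{-1}q_j(1+O(\vr))$. So \eqref{eq:int} gives $\int h_j=\gamma^{-1}q_j(1+O(\vr))$ and $\int|h_j||x-x_j|\leq Cq\vr^2$. This proves $(i)$. Taking $\varphi=\nabla_x^l\Gamma(x,\cdot)$ gives $(iii)$ for $j\neq0$.

Next, $\int|h^\sharp|=\int|h|V_0\leq Cq$. We have $\bar v=G(1_{\Omega\smallsetminus D'}Lu^\sharp)$. Since $|u-\wt v|\leq C$ on $D_0$, \eqref{eq:V} gives
$$|u^\sharp-v_s|\leq Cq|x-\xi|^{2-N}\qquad\text{outside }D'.$$
Also, $c_i-\partial_iF(s)=O(q)$ by Proposition \ref{prop:red}. So the source of $\bar v-v_s$ is bounded by $C\min\{1,\vr/|x-\xi|\}$, and $(ii)$ follows from \eqref{eq:green} and elliptic estimates.

Finally, $u_0^\sharp=G^\circ h^\sharp+\bar v$. By \eqref{eq:reg}, $|u_0^\sharp-v_s(\xi)|\leq C\eta$ and $|\nabla u_0^\sharp|\leq C/d$ on $D'$. Outside $D_0$, the map $g^{-1}$ has derivative $O(\vr/|x-x_0|)$. This gives $(iii)$ for $j=0$ and $l\leq1$. The case $l=2$ follows because $Lu_0=0$ outside $D_0$.
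\end{proof}

\begin{lemma}\label{lem:psi}
The constant $\psi_0$ in \eqref{eq:scales} can be chosen so that
$$\max_j\big(|\psi(x_j)-\psi_0/\Lambda|+|\nabla\psi(x_j)|\big)=o(1/\Lambda).$$
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the circle $\{x_1^2+x_2^2=1\}$, and set $w:=1_{D_*}\sum_{j\in\mathbb Z_k}u_j$. We have $|u_j|\leq CV_j$ outside $D_j$, so $w$ is bounded. We claim that $\Lambda w\to w_\infty$ in $L^m$ for every $m<\infty$, where
$$w_\infty:=0\quad\text{if }N\geq4,\qquad w_\infty(x):=\frac12\int_{\mathcal C}\frac{d\mathcal H^1(y)}{|x-y|}\quad\text{if }N=3.$$
If $N\geq4$, this holds because $\int|w|\leq Ckq\leq C/k$. If $N=3$, then $kq\Lambda\to\pi$, whatever the value of $\psi_0$, and the convergence is locally uniform off $\mathcal C$. Let $r$ be the distance to the nearest $x_j$. Then $\Lambda|w|\leq C\log(4/r)$ where $r\geq1/k$, and the set $\{r\leq t\}$ has measure $O(t^2)$ for $t\geq1/k$. So $\Lambda w$ is bounded in every $L^m$, and the claim follows.

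On $D_*$ we have $u=-1+\psi+w$, and $u\to-1$ in measure. In particular, $\psi\to0$ uniformly. With $p':=\min\{2,p\}>1$,
$$(L-p)\psi-\Theta_*=pw+O\big(|\psi|^{p'}+|w|^{p'}+1_{\Sp^N\smallsetminus D_*}\big),\qquad\psi+w\perp\cT_*.$$
The complement of $D_*$ has measure $O(k^{-2})$. By \eqref{eq:nondeg} and $W^{2,m}$ estimates, $\Lambda\psi$ converges in $C^1$ to the unique even solution of
$$(L-p)\psi_\infty-pw_\infty\in\cT_*,\qquad\psi_\infty+w_\infty\perp\cT_*.$$
This function is invariant under $O(2)\times O(N-2)$. So it is constant on $\mathcal C$, and its gradient vanishes there. We let $\psi_0$ be that constant. Since $\dist(x_j,\mathcal C)\leq C\delta\to0$, the lemma follows.
\end{proof}

Let $Z^+$ and $Z^-$ be the positive and negative spaces of $A$ in $Z$, and write $z=z^++z^-$. We will look for a critical point of $\cJ$ in
$$\mathcal W:=\cN\times X\times\{z\in Z:\|z^+\|_+\leq\delta,\ \|z^-\|_+\leq\delta\}.$$

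\begin{proposition}\label{prop:der}
If $\delta_0$ is small and $k$ is large, the following statements hold on $\mathcal W$.
\begin{itemize}
\item[$(i)$] $\nabla_s\cJ=\nabla F(s)+o(1)$.
\item[$(ii)$] If $\|z^\pm\|_+=\delta$, then $\partial_z\cJ\,[A^{-1}Mz^\pm]>0$.
\item[$(iii)$] Let $R\in\partial X$, and let $Y$ be the infinitesimal rotation in the plane spanned by $\xi$ and $\nabla\dist(\xi,\partial\omega)$, with $Y(\xi)=\nabla\dist(\xi,\partial\omega)$. Then $\frac{d}{dt}\big|_{t=0}\cJ(s,e^{tY}R,z)>0$.
\end{itemize}
\end{proposition}

\begin{proof}
Conformal invariance gives
\begin{equation}\label{eq:skew}
\int h'D_Y\Gamma h''=-\int h''D_Y\Gamma h',\qquad f(u)D_Yu=\frac1{2^*}\dv(|u|^{2^*}Y).
\end{equation}
As $\Theta=Lu-f(u)$ and $u$ is bounded on each $\partial D_j$, it follows that
\begin{equation}\label{eq:flux}
\begin{aligned}
\int\Theta_jD_Yu&=\int h_jD_Y(u-u_j)+O\big(q\vr\sup|Y|\big)\qquad(j\neq0),\\
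\int(\Theta-\Theta_0)D_Yu&=\int hD_Yu_0+O\big(q\vr\sup|Y|\big).
\end{aligned}
\end{equation}

$(i)$ A variation of $s$ changes $g$ only through $\mu_0$. So $Y_0$ is a bounded multiple of the dilation field at $x_0$, and $|D_{Y_0}u_0|\leq CV_0$ outside $D_0$. The last term in \eqref{eq:var} is therefore $O(q)$. Since $c_i=\partial_iF(s)+O(q)$, statement $(i)$ follows.

\smallskip
$(ii)$ Consider a variation $\dot z$. For every $j\in\mathbb Z_k$, we take $Y_j$ to be the sum of a rotation field of size $O(|\dot x_j|)$ and a multiple of the dilation field at $x_j$. Then
$$q_jD_{Y_j}\varphi(x_j)=\frac d{dt}\big(q_j\varphi(x_j)\big)\qquad\text{for every fixed }\varphi.$$
Set
$$y_j:=|\dot\sigma_j|+|\dot x_j|,\qquad y_{ij}:=y_i+y_j+\frac{|\dot x_i-\dot x_j|}{|x_i-x_j|}.$$
The fields $Y_j$ and their derivatives are $O(y_j)$, and $|Y_j-Y_i|\leq C|x_i-x_j|y_{ij}$ on $D_j$. From \eqref{eq:var}, \eqref{eq:skew} and \eqref{eq:flux} we obtain
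$$\dot\cJ=-\sum_{0\leq i<j<k}\int h_jD_{Y_j-Y_i}u_i-\sum_{j\neq0}\int h_jD_{Y_j}u_*+\int h_*D_{Y_0}u_0+O\Big(q\vr\sum_jy_j\Big).$$
By Lemma \ref{lem:pot} and the conformal covariance of $\Gamma$,
\begin{align*}
\gamma\int h_jD_{Y_j-Y_i}u_i&=\frac d{dt}\frac{q_iq_j}{|x_i-x_j|^{N-2}}+O\Big(\frac{\eps_iq^2y_{ij}}{|x_i-x_j|^{N-2}}\Big),\\
\gamma\int h_jD_{Y_j}u_*&=q_jD_{Y_j}u_*(x_j)+O(q\vr y_j),\\
\gamma\int h_*D_{Y_0}u_0&=-q_0D_{Y_0}u_*(x_0)+O(q\eta y_0).
\end{align*}
For each $n$ we have $\frac1k\sum_jy_{j,j+n}^2\leq C\|\dot z\|_0^2$. Hence the errors add up to at most
$$Cq(k\vr+\sqrt k\,\eta)\|\dot z\|_0\leq Ckq(\sqrt k\,\vr+\eta)\|\dot z\|_-.$$
Set $\varphi_j:=\psi(x_j)-\psi_0/\Lambda$. Then
\begin{equation}\label{eq:expansion}
\frac{\gamma\dot\cJ}{kq}=\Big(1-\frac{\psi_0}\Lambda\Big)\cE'(z)\dot z-\mathcal R+O(\eta\|\dot z\|_-),
\end{equation}
where
$$\mathcal R:=\langle\dot\sigma,\varphi\rangle+\frac1k\sum_j(1+\sigma_j)\nabla\psi(x_j)\cdot\dot x_j.$$
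Note that $(x_{j+1}-x_j)/\ell_1=\partial x_j/\partial\tau_j+O(\delta)$. By Lemma \ref{lem:psi} and the $C^{1,1/2}$ bound on $\psi$,
$$(\partial_1\varphi)_j=(1+\sigma_j)\nabla\psi(x_j)\cdot\frac{\partial x_j}{\partial\tau_j}+o(\delta/\Lambda).$$
In particular, $\sum\bar m^2|\wh\varphi_m|^2=o(\Lambda^{-2})$. Since $\langle\dot\tau,\dot\tau\rangle\leq\|\dot z\|_-^2$, we get
$$|\mathcal R|\leq|\langle\dot\sigma+\partial_1^*\dot\tau,\varphi\rangle|+o(1/\Lambda)\big([\dot z]+\delta\|\dot z\|_-\big)\leq o(1/\Lambda)\big([\dot z]+\delta\|\dot z\|_-\big).$$
Now take $\dot z=A^{-1}Mz^\pm$ with $\|z^\pm\|_+=\delta$. Then $(Az,\dot z)_0=\delta^2$. By Lemma \ref{lem:hess}, $\|\dot z\|_-\leq C\delta_0$ and $[\dot z]\leq C\delta$. So the right-hand side of \eqref{eq:expansion} is at least $\delta^2(1-C\delta_0-o(1))$. We fix $\delta_0$ with $C\delta_0<\frac12$, and $(ii)$ follows.

\smallskip
$(iii)$ Seen in $\Omega$, this variation rotates all the bubbles by $Y$. It also changes $\mu_0$ through $v_s(\xi)$, which contributes $O(q)$, as in $(i)$. Let $r:=q^{1/(N-1)}$, so that $d\ll r\ll1$. Then
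$$\dot\cJ=-\int_{\Omega\cap B_r(\xi)}\big(Lu^\sharp-f(u^\sharp)\big)Yu^\sharp+O(q).$$
The integrand is the divergence of $\big(\frac\kappa2|\nabla u^\sharp|^2+\frac12(u^\sharp)^2-\frac1{2^*}|u^\sharp|^{2^*}\big)Y-\kappa(Yu^\sharp)\nabla u^\sharp$. The function $u^\sharp$ is bounded outside $D'$. By Lemma \ref{lem:pot}$(ii)$ and gradient estimates, $|\nabla u^\sharp|\leq C(1+qr^{1-N})\leq C$ on $\Omega\cap\partial B_r(\xi)$. On $\partial\Omega\cap B_r(\xi)$ we have $Y\cdot\nu=-1+o(1)$. Therefore,
\begin{equation}\label{eq:force}
\dot\cJ\geq c\int_{\partial\Omega\cap B_{2d}(\xi)}|\nabla Gh^\sharp|^2-Cq.
\end{equation}

To bound this integral from below, we use normal coordinates $y$ at $\xi$ and the moments
$$\fm_0:=\int h^\sharp,\qquad\fm_1:=\frac1d\int yh^\sharp,\qquad\fm_2:=\frac1{2d^2}\int\Big(y\otimes y-\frac{|y|^2}N\mathrm{Id}\Big)h^\sharp.$$
Let $\fm:=|\fm_0|+|\fm_1|+|\fm_2|$. If $L\varphi=0$ and $|\varphi|\leq1$ in $B_{d/4}(\xi)$, then Taylor's formula gives
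\begin{equation}\label{eq:taylor}
\int\varphi h^\sharp=\fm_0\varphi(\xi)+d\,\fm_1\cdot\nabla\varphi(\xi)+d^2\,\fm_2:\nabla^2\varphi(\xi)+O(q\eta^3).
\end{equation}
Hence $|\Gamma h^\sharp(x)|\leq C(\fm+q\eta^3)|x-\xi|^{2-N}$ for $|x-\xi|\geq d$. By \eqref{eq:V}, this means that $|\Gamma h|\leq C(\fm/q+\eta^3)$ on $B_{c\vr\eta}(x_0)$. As $L\Gamma h=0$ there,
$$|\nabla^2\Gamma h(x_0)|\leq C(\vr\eta)^{-2}(\fm/q+\eta^3).$$
On the other hand, $\nabla^2u_*(x_0)=O(\Lambda)$. By Lemma \ref{lem:pot}$(iii)$ and dominated convergence, the second derivative of $\sum_{j\neq0}u_j$ at $x_0$ in the direction of the ring is
$$\Big(2(N-1)(N-2)\sum_{n\geq1}n^{-N}+o(1)\Big)q\,\ell_1^{-N}.$$
Since $\vr\geq c/(k\Lambda)$, we conclude that
\begin{equation}\label{eq:moment}
\fm\geq cq\eta^2\Lambda^{-N}\gg q\eta^3.
\end{equation}

Dilate by $1/d$ about $\xi$. Along any sequence $k\to\infty$, after passing to a subsequence, $\Omega$ converges to a half-space $\mathbb H$ with $\dist(0,\partial\mathbb H)=1$. By \eqref{eq:green} and elliptic estimates, $d^{N-2}G(dx,dy)$ converges smoothly off the diagonal to a multiple $G_{\mathbb H}$ of the Neumann Green function of $\mathbb H$. By \eqref{eq:taylor} and \eqref{eq:moment}, $\fm^{-1}d^{N-2}(Gh^\sharp)(dx)$ converges in $C^1_{\mathrm{loc}}$ near $\partial\mathbb H$ to
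$$\big(\bar\fm_0+\bar\fm_1\cdot\nabla_y+\bar\fm_2:\nabla_y^2\big)G_{\mathbb H}(x,0),$$
where $|\bar\fm_0|+|\bar\fm_1|+|\bar\fm_2|=1$ and $\bar\fm_2$ is trace-free. This function is harmonic in $\mathbb H\smallsetminus\{0\}$ and singular at $0$. By unique continuation, its gradient does not vanish on any open subset of $\partial\mathbb H$. So the integral in \eqref{eq:force} is at least
$$c\,\fm^2d^{1-N}\geq cq\,\vr^{-1}\eta^{N+3}\Lambda^{-2N}=cq\,\eta^{-1}\Lambda^{-2N}\gg q.$$
This proves $(iii)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $N\geq3$ and let $\omega$ be any smooth domain in $\Sp^{N-1}$. Then problem \eqref{eq:1} has a sequence of nonradial sign-changing solutions in $D^{1,2}(\Sigma_\omega)$ whose energies tend to infinity.

If $\omega$ is not a hemisphere, then for every large integer $k$ there is such a solution $U_k$ which is invariant under the Kelvin transform and satisfies $J(U_k)=kc_\infty+O(1)$. A subsequence of $(U_k)$ converges, locally uniformly away from one point of $\overline\omega$, to a positive solution of \eqref{eq:1}.
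\end{theorem}

\begin{proof}
If $\omega$ is a hemisphere, we restrict the solutions of \cite{dmpp}, which are even in $x_N$, to $\{x_N>0\}$. Assume that it is not.

As $\cN$ is isolating, the Arzel\`a--Ascoli theorem gives $\eps>0$ with the following property: every $C^1$ curve $s:\R\to\cN$ with $|s'+\nabla F(s)|\leq\eps$ lies in the interior of $\cN$. Call a vector field on a neighborhood of $\mathcal W$ \textbf{admissible} if
\begin{itemize}
\item its $s$-component differs from $-\nabla F(s)$ by less than $\eps$ on $\mathcal W$,
\item it strictly decreases $\dist(\xi,\partial\omega)$ where $R\in\partial X$,
\item it strictly decreases $\|z^+\|_+$ where $\|z^+\|_+=\delta$, and strictly increases $\|z^-\|_+$ where $\|z^-\|_+=\delta$.
\end{itemize}
The admissible fields form a convex set, and $\mathcal W$ is isolating for every smooth one. So these all have the same index. One of them is the product $(-\nabla F(s),Y^X(R),z^--z^+)$, where $Y^X$ points outward on $\partial X$. Its index is the tensor product of the index of $\cN$, of $\Ho_*(X,\partial X)$, and of the reduced homology of a sphere of dimension $\dim Z^-$. This is nonzero, by Proposition \ref{prop:index} and because the compact manifold $X$ has a fundamental class mod $2$.

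Take the gradient of $\cJ$ with respect to the product of the Euclidean metric on $O$, a bi-invariant metric on $SO(N)$, and the metric $(|A|\cdot,\cdot)_0$ on $Z$. Along $-\nabla\cJ$, the derivative of $\frac12\|z^\pm\|_+^2$ is $\mp\partial_z\cJ[A^{-1}Mz^\pm]$. The derivative of $\dist(\xi,\partial\omega)$ is a negative multiple of the quantity in Proposition \ref{prop:der}$(iii)$. So $-\nabla\cJ$ is admissible for large $k$. If $\cJ$ had no critical point in $\mathcal W$, a smooth approximation of $-\nabla\cJ$ would be admissible and would strictly decrease $\cJ$ on $\mathcal W$. Then $\mathcal W$ would contain no entire orbit, and the index would be zero. Hence $\cJ$ has a critical point $(s_k,R_k,z_k)\in\mathcal W$.

By Lemma \ref{lem:crit}, $u^\sharp$ corresponds to a solution $U_k$ of \eqref{eq:1}, which is invariant under the Kelvin transform. Since $\|u-W\|_\infty\to0$, the function $u$ is negative on part of $D_*$ and positive at $x_1$. So $U_k$ changes sign, and therefore it is not radial. The integral of $|u|^{2^*}$ equals $Nc_\infty+O(q)$ on each $D_j$ with $j\neq0$, it equals $Nc_\infty+o(1)$ on $D_*$, and it is bounded on $D_0\cap\wt\Omega$. As $kq\to0$, we get $J(U_k)=\frac1N\int|u|^{2^*}=kc_\infty+O(1)$.

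Finally, $\nabla F(s_k)\to0$, and $|u^\sharp-v_{s_k}|\leq Cq|x-\xi|^{2-N}$ outside $D'$. The last statement follows from the compactness of $\cN$ and $\overline\omega$.
\end{proof}

\section{A positive nonradial solution}\label{sec:positive}

We will use two results of Clapp and Pacella \cite[Corollary 3.2 and Proposition 3.4]{cp}. If $c_\omega<\frac12c_\infty$, then \eqref{eq:1} has a positive solution of energy $c_\omega$. Every nontrivial radial solution has energy $c_\infty|\omega|/|\Sp^{N-1}|$.

\begin{theorem}\label{thm:positive}
Let $\omega$ be a smooth domain and let $\xi\in\partial\omega$. There are smooth domains $\omega_\eps\supset\omega$, which coincide with $\omega$ outside $B_{C\eps}(\xi)$, such that $\lambda_1(\omega_\eps)\to\lambda_1(\omega)$ as $\eps\to0$ and, for small $\eps$,
\begin{itemize}
\item[$(i)$] problem \eqref{eq:1} has a positive solution of energy $c_{\omega_\eps}$ in $\Sigma_{\omega_\eps}$,
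\item[$(ii)$] no solution of that energy is radial.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $b\in C_c^\infty(\R^{N-2})$ with $b\geq0$ and $\max b=1$, and a function $0\neq\phi\in C_c^\infty(\R\times(-1,0))$. For $\tau>0$, regard $\phi(t,r)$ as a function on
$$\{(t,y,r)\in\R\times\R^{N-2}\times\R:r>-b(y/\tau)\}.$$
Its support in this set is bounded. The integrals of $|\nabla\phi|^2$ and $|\phi|^{2^*}$ are both proportional to $\tau^{N-2}$, so its Sobolev quotient $Q_\tau$ tends to $0$ with $\tau$. Fix $\tau$ such that
$$\frac1NQ_\tau^{N/2}<c_\infty\min\Big\{\frac12,\frac{|\omega|}{|\Sp^{N-1}|}\Big\}.$$
Take Fermi coordinates $(y,r)$ on $\Sp^{N-1}$ at $\xi$, in which $\omega=\{r>0\}$. Define $\omega_\eps$ near $\xi$ by $r>-\eps b(y/(\eps\tau))$. The test functions $\phi((|x|-1)/\eps,r/\eps)$, supported in the added part of the cone, show that $\limsup c_{\omega_\eps}\leq\frac1NQ_\tau^{N/2}$. This gives $(i)$ and $(ii)$.

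The domains $\omega_\eps$ are images of $\omega$ under uniformly bi-Lipschitz maps which equal the identity outside $B_{C\eps}(\xi)$. The pulled-back metrics are uniformly equivalent and converge pointwise almost everywhere. As $H^1(\omega)$ is compactly embedded in $L^2(\omega)$, the min-max principle gives $\lambda_1(\omega_\eps)\to\lambda_1(\omega)$.
\end{proof}

A small geodesic ball has arbitrarily large $\lambda_1$. In that case $\omega_\eps$ is a radial graph over the ball, so it spans a Lipschitz cone. This yields the following counterexample to the conjecture in \cite{appp} for problem \eqref{eq:1}.

\begin{corollary}
For every $N\geq3$ and $K>0$ there is a smooth domain $\omega$, whose closure lies in an open hemisphere, such that $\lambda_1(\omega)>K$ and problem \eqref{eq:1} has a positive nonradial least energy solution.
\end{corollary}

\end{document}
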